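\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\PT}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\BPP}{\mathbf{BPP}}
\newcommand{\TFNP}{\mathbf{TFNP}}
\newcommand{\Qh}{\mathsf{Q}}
\newcommand{\Th}{\mathsf{T}}
\newcommand{\Flip}{\mathtt{Flip}}
\newcommand{\Find}{\mathrm{Find}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bW}{\mathbf{W}}

\title{Separating Total Search from Its First Bits\\ Through Chains of Oracle Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
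We consider the hypothesis $\Qh$, that every total $\NP$ search problem is solvable in polynomial time, and its one-bit version $\Qh'$, that every disjoint pair of $\coNP$ sets is separable in polynomial time. Fenner, Fortnow, Naik and Rogers asked in 1996 whether the two are equivalent. We give an oracle relative to which $\Qh'$ holds, while $\Qh$ fails and $\TFNP$ has no complete problem. More generally, let $\Qh_b$ say that the first $b(n)$ bits of a solution can always be found. For $b(n)\ge\log n$, and for $b(n)=o(\log\log n)$, we show that $\Qh_b$ implies $\Qh_{b'}$ relative to every oracle if and only if $b'(n)=O(b(n^c))$ for some $c$. The proof stratifies total problems by the theory in which their totality is provable, and selects bits by measuring sets of oracles.
\end{abstract}

\section{Introduction}\label{sec:intro}

For an $\NP$-complete problem, finding a solution is no harder than deciding whether one exists: a solution can be built bit by bit, at the price of one decision per bit. This is the usual justification for studying languages in place of search problems. It does not apply to \emph{total} problems, in which every instance has a solution. These form the class $\TFNP$~\cite{MP91}, which contains factoring and the computation of Nash equilibria. Existence is trivial for such problems, and the natural decision task is instead to name the \emph{first bit} of some solution.

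Fenner, Fortnow, Naik and Rogers~\cite{FFNR} studied both tasks. Their hypothesis $\Qh$ says that all total problems are solvable in polynomial time, or equivalently that all honest onto polytime functions have polytime inverses. Their hypothesis $\Qh'$ says that the first bit of a solution can always be found, or equivalently that all disjoint pairs of $\coNP$ sets are $\PT$-separable. They showed that $\Qh'$ yields any constant number of bits, and asked whether it yields $\Qh$. To our knowledge the question has remained open, and no oracle separating the two has been given.

Part of the difficulty is that totality is a \emph{semantic} condition, which cannot be read off a program. Antonelli, Dal Lago, Davoli, Oitavem and Pistone~\cite{ADDOP} approach the semantic class $\BPP$ through arithmetic extended with an oracle predicate $\Flip$. They interpret a formula by the set of oracles satisfying it, so that formulas have a measure. They then attach to each theory $\Th$ the class $\BPP_\Th$ of problems whose error bound is provable in $\Th$. The question whether $\BPP$ can be enumerated becomes the question whether one theory suffices.

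In this paper we build oracles for total search that can be described in similar terms. We construct a chain of theories $\Th_1\subseteq\Th_2\subseteq\cdots$ about the oracle, such that every total problem is provably total in one of them. If a problem is provably total in $\Th_j$, then the axioms of $\Th_{j+1}$ guarantee that its \emph{most probable} first bits are correct. No theory in the chain, however, captures all total problems.

The contributions are the following.
\begin{itemize}
\item We give an oracle relative to which $\Qh'$ holds and $\Qh$ fails. Relative to it, $\TFNP$ does not even have a complete problem. The construction occupies Sections~\ref{sec:trees} and~\ref{sec:provable}, with the probabilistic estimates in Appendix~\ref{app:trees}.
\item We determine exactly which implications between ``$b(n)$ bits'' and ``$b'(n)$ bits'' relativize, whenever $b(n)\ge\log n$ or $b(n)=o(\log\log n)$. In particular, one bit gives no unbounded number of bits, and $n^{o(1)}$ bits do not give a whole solution. Both statements are optimal. They are stated in Section~\ref{sec:prefix}.
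\item We deduce that no relativizing proof derives Pudl\'ak's conjecture on disjoint $\coNP$ pairs from his conjecture on $\TFNP$. This is in Section~\ref{sec:pudlak}.
\end{itemize}

\subparagraph*{Related Work}
Impagliazzo and Naor~\cite{IN88} gave an oracle relative to which $\Qh$ fails although $\PT=\NP\cap\coNP$. The latter equality is a consequence of $\Qh'$, and Fortnow and Rogers~\cite{FR02} showed that it is strictly weaker in some relativized worlds. Ehrmanntraut, Egidy and Gla\ss er~\cite{EEG22} obtain $\PT=\NP\cap\coNP$ with no complete problem for $\TFNP$, but $\Qh'$ fails for their oracle. The closest statement we know of is in a preprint of Dose~\cite{Dose19}, which we discuss in Section~\ref{sec:pudlak}.

The predicate $\Flip$ and the terminology of theories come from~\cite{ADDOP}, although we need no theorem of that paper. Several ingredients of our proof are borrowed. The alternative between breaking the promise of a machine and exploiting it is the method of generic oracles~\cite{BI87,FR02}. Drawing the oracle from a fixed sparse random set, so that algorithms meet few of its elements, is an idea of Buhrman, Fortnow, Kouck\'y, Rogers and Vereshchagin~\cite{BFKRV}. Querying the likely queries of a simulated computation goes back to~\cite{IR89}, and oracles that code their own shorter computations to~\cite{BGS75}. Splitting a random set into independent samples is the sprinkling method of probabilistic combinatorics.

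\section{On Search and Decision for Total Problems}\label{sec:informal}

It is useful to see first why the bit-by-bit argument stops. Assume $\Qh'$, and let $R$ be total. Some algorithm $F_1$ finds the first bit of a solution. The problem of completing $F_1(x)$ to a solution is again total, so some $F_2$ finds a second bit, and so on. Each round rests on a \emph{new fact}, the correctness of the previous algorithm. Nothing tells us how $F_{k+1}$ depends on $F_k$, or how much slower it is. We therefore get every constant number of bits, but no single algorithm for all of them.

An oracle has to turn this lack of uniformity into an obstruction. Hiding a single solution will not do, since under $\Qh'$ the bits of a unique solution can be found independently of each other. Solutions must be plentiful. But then every algorithm that names a bit makes a promise about how they are spread, and other machines can use that promise to become total.

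We keep these promises under control as follows. We fix a long random sequence $S$ of strings, and let the oracle contain a subset $W$ of it. Roughly, the theory $\Th_j$ says that $W$ contains $L_j$ \emph{consecutive} entries of $S$, where $L_1\ll L_2\ll\cdots$. The oracle does not reveal the order of $S$, so such a stretch looks like a random sample.

Suppose that $R$ is provably total in $\Th_j$. Then each stretch of length $L_j$ supplies a solution on its own. For a random sample some first bit is at least as likely as the other, and this bit does not depend on $W$. The theory $\Th_{j+1}$ provides a much longer stretch, which splits into many independent samples. One of them will supply a solution that begins with the likely bit. Since $W$ was never consulted, nothing has been revealed about where its elements lie.

This sketch ignores one difficulty. A verifier may also check that certain strings are \emph{absent}, so a solution for a sample need not be a solution for $W$. The input may even contain elements of $W$, and draw the verifier's attention to them. We deal with this by querying the strings that are often checked, and by showing that the others spoil few samples.

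\section{Prefixes of Solutions}\label{sec:prefix}

Logarithms are in base $2$. All notions below are relative to an oracle.

A \emph{search problem} $R$ consists of a deterministic oracle machine $V$ with a polynomial clock, called the verifier, and a nonzero polynomial $p$ with natural coefficients. A \emph{solution} of $x$ is a string $y$ of length $p(|x|)$ such that $V$ accepts $(x,y)$. The class $\TFNP$ consists of the \emph{total} problems, those for which every $x$ has a solution.

A \emph{reduction} from $R$ to $R'$ is a polytime machine that may ask for solutions of instances of $R'$, and that solves $R$ whichever solutions it receives. A total problem is \emph{complete} if all total problems reduce to it. Many-one reductions are a special case.

\begin{defn}
Let $f:\mathbb N\to\mathbb N$ be polynomially bounded and computable in time polynomial in $n$. The hypothesis $\Qh_f$ says that for every total problem there is a polytime algorithm which, on input $x$, outputs the first $f(|x|)$ bits of some solution of $x$ (the whole solution, if it is shorter). Such a function $f$ is a \emph{budget} if it is nondecreasing and $1\le f(n)\le n$ for all $n\ge1$.
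\end{defn}

Thus $\Qh'$ is $\Qh_1$. There are two elementary ways of increasing the number of bits, padding and iteration. The second is due to~\cite{FFNR}.

\begin{proposition}\label{prop:easy}
Let $b$ be a budget and $c\ge1$. Relative to every oracle, $\Qh_b$ implies $\Qh_f$ whenever $f(n)=O(b(n^c))$. In particular, if $b(n)\ge n^\varepsilon$ for some $\varepsilon>0$, then $\Qh_b$ is equivalent to $\Qh$.
\end{proposition}
\begin{proof}
Padding inputs of length $n$ to length $n^c+1$, and solutions with trailing zeros, shows that $\Qh_b$ implies $\Qh_g$ for $g(n)=b(n^c)$.

Next, $\Qh_g$ and $\Qh_{g'}$ together imply $\Qh_{g+g'}$. Let $F$ find $g$ bits for $R$. Take the solutions of $x$ that begin with $F(x)$, and move this prefix to their end. The resulting strings are the solutions of a new total problem, and $\Qh_{g'}$ applied to it gives the next $g'$ bits. A constant number of such steps proves the first claim. The second follows by choosing $c$ according to the length of solutions.
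\end{proof}

Our main result says that, outside a narrow range of budgets, no other implication relativizes.

\begin{theorem}\label{thm:main}
Let $b,b'$ be budgets, and suppose that one of the following holds:
\[
\textup{(I)}\ \ b(n)\ge\log n\text{ for all }n\ge1,\qquad\qquad
\textup{(II)}\ \ b(n)=o(\log\log n).
\]
If $b'(n)=O(b(n^c))$ for some $c$, then $\Qh_b$ implies $\Qh_{b'}$ relative to every oracle. Otherwise, there is an oracle relative to which $\Qh_b$ holds, $\Qh_{b'}$ fails, and $\TFNP$ has no complete problem.
\end{theorem}

\begin{corollary}\label{cor:main}
Each of the following holds relative to some oracle for which $\TFNP$ has no complete problem.
\begin{enumerate}
\item $\Qh'$ is true and $\Qh$ is false.
\item $\Qh'$ is true and $\Qh_{b'}$ is false, for any given unbounded budget $b'$.
\item $\Qh_b$ is true and $\Qh$ is false, for any given budget $b(n)=n^{o(1)}$.
\end{enumerate}
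\end{corollary}
\begin{proof}
For 2, apply case (II) with $b=1$. For 3, apply case (I) to $\max(b(n),\lceil\log n\rceil)$ and $b'(n)=n$. Item 1 follows from either.
\end{proof}

The first half of Theorem~\ref{thm:main} is Proposition~\ref{prop:easy}. In the next two sections we prove the second half, so we assume that
\begin{equation}\label{eq:gap}\tag{$\star$}
\text{for every $c$ there are infinitely many $n$ with } b'(n)>c\cdot b(n^c).
\end{equation}

\section{Random Sequences and Decision Trees}\label{sec:trees}

Our oracles have two parts. The first consists of hidden sets $W_1,W_2,\dots$, placed at widely spaced lengths. The second is a \emph{guide}, which describes decision trees for finding prefixes of solutions.

\subsection{The Shape of the Oracle}

\subparagraph*{Levels.}
For each \emph{level} $i\ge1$ we choose a length $\ell_i$, and we put
\begin{align*}
\tau_i&=\ell_i^{\,i+1}, & \beta_i&=b(\tau_i), & \kappa_i&=i\beta_i,\\
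\Delta_i&=20(\kappa_i+\lceil\log\tau_i\rceil), & K_i&=2^{(i+1)\Delta_i}, & \nu_i&=3(i+1)\Delta_i,
\end{align*}
and $N_i=2^{\nu_i}=K_i^3$. We require the following, where $\ell_*$ is an absolute constant fixed in Appendix~\ref{app:trees}.
\begin{enumerate}
\item[(L1)] $\ell_i\ge\ell_*$, and $\ell_i\ge\tau_{i-1}+N_1+\dots+N_{i-1}$ if $i>1$.
\item[(L2)] $\nu_i\le\ell_i$.
\item[(L3)] In case (I), $\nu_i\le b'(\ell_i)$. In case (II), $\kappa_i\le b'(\ell_i)$ and $\kappa_i\le\log\log\ell_i$.
\end{enumerate}
Such lengths can be chosen one after the other. In case (I) we have $\nu_i\le60(i+1)^2\beta_i$, so \eqref{eq:gap} with $c=60(i+1)^2$ gives arbitrarily large $\ell_i$ satisfying (L3), and hence (L2). In case (II), for fixed $i$, we have $\kappa_i=o(\log\log\ell_i)$ and $\nu_i=O(\log\ell_i)$ as $\ell_i$ grows, and we use \eqref{eq:gap} with $c=i+1$.

We drop the subscript $i$ when the level is clear. The \emph{points} of level $i$ are the $N$ strings in $U_i=\{0,1\}^{\nu}0^{\ell-\nu}$. We write $[w]$ for the set of points beginning with $w$, and call $[w]$ a \emph{cell} if $|w|=\kappa$.

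For $1\le j\le i$ we put $L_j=2^{j\Delta}$, and we define a family $\cE_j$ of subsets of $U_i$. Its members are the regions which the $j$-th theory will allow to be empty.
\begin{itemize}
\item In case (I), the only member of $\cE_j$ is $[0^{j\beta}]$.
\item In case (II), the members of $\cE_j$ are all unions of at most $2^{(i-j)\beta}$ cells.
\end{itemize}
In both cases the following properties are immediate. The last two are for $j<i$.
\begin{enumerate}
\item[(E1)] $[0^{j\beta}]\in\cE_j$, and $|\cE_j|\le\ell$.
\item[(E2)] Every member of $\cE_{j+1}$ is disjoint from some cell contained in $[0^{j\beta}]$.
\item[(E3)] Any $2^\beta$ members of $\cE_{j+1}$ are contained in a single member of $\cE_j$.
\end{enumerate}

\subparagraph*{Tasks and the Guide.}
A \emph{task} is a string $z$ encoding a verifier $V$, an input $x$, numbers $k$ and $r$ in unary, an \emph{index} $j\ge1$, and a number $\gamma$ with $1\le\gamma\le k$. Its \emph{size} $t=|z|$ is larger than $|x|$, $k$ and $r$. A solution of $z$ is a string $y\in\{0,1\}^k$ such that $V$ accepts $(x,y)$ within $r$ steps. The task asks for the first $\gamma$ bits of a solution.

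Level $i$ is \emph{live} for $z$ if $\ell_i\le t<\tau_i$. By (L1), at most one level is live. We call $z$ \emph{regular} if some level $i$ is live for it, $j<i$, and $\gamma\le\beta_i$.

Given a sequence $\bW=(W_1,W_2,\dots)$ with $W_i\subseteq U_i$, we define the oracle
\[
A(\bW)=\{0v : v\in W_i\text{ for some }i\}\cup\{1w : w\in D\}.
\]
The guide $D$ contains a marker $\langle 1^{\ell_i},i,\beta_i\rangle$ for each level. It also describes, for each task $z$, a decision tree $\mathcal T_z$: given $z$ and a sequence of answers, it lists the bits of the next query or of the output. The strings of $D$ that concern $z$ are longer than $z$. The trees are as follows.
\begin{itemize}
\item If no level is live for $z$, the tree is a leaf. It carries the first $\gamma$ bits of the least solution of $z$ relative to $A(\bW)$, or $0^\gamma$ if there is none.
\item If a level is live but $z$ is not regular, the tree is the leaf $0^\gamma$.
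\item If $z$ is regular with live level $i$, the tree queries points of $U_i$, and is given in Section~\ref{sec:tree}. Its definition consults only strings of length less than $t$, and no string $0v$ with $v\in U_i$.
\end{itemize}
Every tree depends only on oracle strings shorter than its task, so $A(\bW)$ is well defined by recursion on length.

\begin{lemma}[Locality]\label{lem:local}
Consider the strings of length at most $\tau_i$, other than the strings $0v$ with $v\in U_i$. Their membership in $A(\bW)$ is determined by $W_1,\dots,W_{i-1}$.
\end{lemma}
\begin{proof}
We use induction on length. Points of higher levels give strings longer than $\tau_i$, and markers do not depend on $\bW$. Any other string of the guide in this range concerns a task of size $t<\tau_i$. If $t<\ell_i$, its tree consults only strings too short to come from $U_i$. If $t\ge\ell_i$, then level $i$ is live, and the tree is defined without consulting $W_i$.
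\end{proof}

\subsection{The Tree of a Regular Task}\label{sec:tree}

Fix a regular task $z$ of size $t$, with index $j$ and live level $i$.

\subparagraph*{Certificates.}
Consider an accepting computation of $V$ on some $(x,y)$, with $|y|=k$ and at most $r$ steps. Queries about points of $U_i$ are answered in any consistent way, and all other queries according to the oracle. Let $P$ and $Z$ be the sets of points answered positively and negatively. We call $(P,Z,y)$ a \emph{certificate}, and note that $|Z|\le t$. A set $W\subseteq U_i$ \emph{satisfies} it if $P\subseteq W$ and $Z\cap W=\emptyset$.

By Lemma~\ref{lem:local}, the certificates depend only on $z$ and $W_1,\dots,W_{i-1}$. A string $y$ is a solution of $z$ exactly when $W_i$ satisfies some certificate $(P,Z,y)$.

\subparagraph*{Steps.}
The tree finds $\delta=\lfloor\log t\rfloor$ bits at a time, in $h=\lceil\gamma/\delta\rceil$ steps numbered $0,\dots,h-1$. Step $u$ finds a string of $\delta_u=\min(\delta,\gamma-u\delta)$ bits, which we call a \emph{label}. In case (II) we have $h=1$, by (L3). Put
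\[
M_u=L_j\,t^{6u}\quad(0\le u\le h),\qquad \cF_u=\cE_j\quad(0\le u<h),\qquad \cF_h=\cE_{j+1}.
\]
Since $6h\log t\le12\gamma+6\log t\le\Delta$, we have
\begin{equation}\label{eq:room}
M_h\le L_{j+1}.
\end{equation}

\subparagraph*{Probable Labels and Heavy Points.}
Suppose that we are at step $u$, that the prefix $\pi$ has been chosen, and that a set $H$ of points has been found in the oracle. Let $E\in\cF_u$. For a tuple $B$ of $M_u$ points, we also write $B$ for the set of its entries.

Take the first certificate $(P,Z,y)$, in a fixed order, which is satisfied by $H\cup(B\setminus E)$ and in which $y$ extends $\pi$. Let $a(B)$ be the $\delta_u$ bits of $y$ following $\pi$, and let $Z(B)=Z$. If there is no such certificate, let $a(B)=0^{\delta_u}$ and $Z(B)=\emptyset$.

Now let $B$ be uniformly random. We write $a_E$ for the most probable value of $a(B)$, taking the least one in case of a tie. A point $v$ is \emph{heavy} for $E$ if $\Pr[v\in Z(B)]>t^{-6}$. Since $|Z(B)|\le t$, at most $t^7$ points are heavy for $E$.

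\begin{defn}\label{def:tree}
The tree $\mathcal T_z$ starts with $H$ and $\pi$ empty, and does the following for $u=0,\dots,h-1$.
\begin{enumerate}
\item For the current $H$ and $\pi$, query one at a time the points that are heavy for some $E\in\cF_u$ and have not been queried before.
\item As soon as an answer is positive, add that point to $H$. If now $|H|=t$, \emph{abort} with output $0^\gamma$. Otherwise go back to 1, with the new $H$.
\item If no answer is positive, choose the least label $a$ such that every member of $\cF_{u+1}$ is contained in some $E\in\cF_u$ with $a_E=a$. Append $a$ to $\pi$.
\end{enumerate}
At the end the tree outputs $\pi$.
\end{defn}

\begin{lemma}\label{lem:welldef}
The label required in item 3 exists, and $\mathcal T_z$ has depth at most $2t^9$.
\end{lemma}
\begin{proof}
If $u+1<h$, we are in case (I), and $\cF_u=\cF_{u+1}$ has a single member $E$. We can take $a=a_E$.

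Let $u+1=h$, and suppose that each label $a$ fails because of some $E'_a\in\cE_{j+1}$. There are at most $2^\beta$ labels, so by (E3) some $E\in\cE_j$ contains all the sets $E'_a$. For $a=a_E$, this contradicts the choice of $E'_a$.

Item 1 is entered at most $h+t\le2t$ times, and by (E1) it makes at most $\ell t^7\le t^8$ queries each time.
\end{proof}

\subsection{Correctness on Large Sets}

The trees were defined from the uniform measure alone. We now choose the sequences on which they work. For $S=(s_1,\dots,s_K)\in U_i^K$ and an interval $J$ of indices, let $S[J]$ be the tuple of entries indexed by $J$.

\begin{lemma}\label{lem:good}
For each level $i$ there is a sequence $S_i=S\in U_i^K$ with the following properties. The last two hold for all $W_1,\dots,W_{i-1}$, and for all regular tasks $z$ with live level $i$.
\begin{enumerate}
\item[\textup{(G1)}] The entries of $S$ are distinct, and every $2^\Delta$ consecutive entries meet every cell.
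\item[\textup{(G2)}] The tree $\mathcal T_z$ does not abort on any $W\subseteq S$.
\item[\textup{(G3)}] Let $u<h$, $\pi\in\{0,1\}^{u\delta}$, $E\in\cF_u$, and $H\subseteq U_i$ with $|H|<t$. Let $J$ be an interval of $M_{u+1}$ indices, and cut $S[J]$ into $t^6$ consecutive blocks of length $M_u$. Then some block $B$ has $a(B)=a_E$, and is such that every point of $Z(B)\cap S$ is heavy for $E$.
\end{enumerate}
\end{lemma}

A uniformly random sequence has these properties with positive probability. The proof is in Appendix~\ref{app:trees}. We fix the sequences $S_i$ from now on.

\begin{defn}
A set $W\subseteq S$ is \emph{$(M,\cF)$-large} if $S[J]\setminus E\subseteq W$ for some interval $J$ of $M$ indices and some $E\in\cF$. For $1\le j\le i$, it is \emph{$j$-large} if it is $(L_j,\cE_j)$-large.
\end{defn}

The whole of $S$ is $j$-large for every $j\le i$. By (E3), a $(j+1)$-large set is $j$-large. The next lemma is the heart of the argument.

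\begin{lemma}[From Totality to Prefixes]\label{lem:prefix}
Let $z$ be a regular task with index $j$, and suppose that every $j$-large set satisfies some certificate of $z$. Let $W$ be $(j+1)$-large. Then $W$ satisfies a certificate $(P,Z,y)$ in which $y$ extends the output of $\mathcal T_z$ on $W$.
\end{lemma}
\begin{proof}
By (G2) the tree does not abort on $W$. At all times, $H$ is the set of queried points that lie in $W$. We prove the following by induction on $u\le h$.
\begin{quote}
After $u$ steps, every $(M_u,\cF_u)$-large set that agrees with $W$ on all points queried so far satisfies a certificate whose string $y$ extends the current prefix.
\end{quote}
For $u=0$ this is the hypothesis. For $u=h$ it applies to $W$ itself, by \eqref{eq:room}, and gives the lemma.

Assume the statement for $u<h$. Let $\pi$ be the prefix at the start of step $u$, let $a$ be the label chosen in that step, and let $H$ have its value at the end of the step. Let $W'$ be $(M_{u+1},\cF_{u+1})$-large and agree with $W$ on all points queried by then. Thus $H\subseteq W'$, and $S[J]\setminus E'\subseteq W'$ for an interval $J$ of $M_{u+1}$ indices and some $E'\in\cF_{u+1}$.

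By the choice of $a$, there is $E\in\cF_u$ with $E'\subseteq E$ and $a_E=a$. Let $B$ be the block of $S[J]$ given by (G3), and put
\[
X=H\cup(B\setminus E)\subseteq W'.
\]
The set $X$ is $(M_u,\cF_u)$-large. It agrees with $W$ on all queried points, since it contains $H$ and is contained in $W'$. By induction, $X$ satisfies a certificate extending $\pi$. Hence $a(B)$ and $Z(B)$ come from an actual certificate $(P,Z,y)$ satisfied by $X$, and $y$ extends $\pi a$.

We claim that $W'$ satisfies this certificate. Certainly $P\subseteq X\subseteq W'$. Suppose that $v\in Z\cap W'$. Then $v\in Z(B)\cap S$, so $v$ is heavy for $E$, and has therefore been queried. Since $W'$ agrees with $W$ on $v$, we get $v\in H\subseteq X$. This contradicts $Z\cap X=\emptyset$.
\end{proof}

\section{Provably Total Problems}\label{sec:provable}

We now choose the hidden sets, together with the chain of theories.

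\subparagraph*{The Theories.}
We build finite sequences $\sigma_1,\sigma_2,\dots$ of the form $(W_1,\dots,W_m)$, with $W_i\subseteq S_i$. We start from $\sigma_1=(S_1)$. At stage $j$ we obtain $\sigma_{j+1}$ from $\sigma_j$ by appending one or more $j$-large sets. In particular $|\sigma_j|\ge j$.

Let $\mathcal C_j$ be the class of oracles $A(\bW)$ such that $\bW$ extends $\sigma_j$ and $W_i$ is $j$-large for all $i>|\sigma_j|$. Then $\mathcal C_{j+1}\subseteq\mathcal C_j$, and the oracle $A$ determined by the union of the $\sigma_j$ belongs to every $\mathcal C_j$.

\begin{defn}
The theory $\Th_j$ consists of the sentences of arithmetic, with an extra predicate $\Flip$, which are true in the standard model whenever $\Flip$ is interpreted by an oracle in $\mathcal C_j$.
\end{defn}

Thus a search problem is provably total in $\Th_j$ exactly when it is total relative to every oracle in $\mathcal C_j$. This is the only fact about $\Th_j$ that we use, and the theories need not be recursively enumerable.

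\subparagraph*{The Hard Problems.}
For $e\ge1$, the problem $\Find_e$ has solutions of length $|x|$. If $|x|=\ell_i$ for some $i>|\sigma_{e+1}|$, its solutions are the points of $W_i\cap[0^{e\beta_i}]$. For any other $x$, every string of length $|x|$ is a solution. The markers in the guide make this verifiable in polynomial time.

\begin{lemma}\label{lem:findtotal}
$\Find_e$ is provably total in $\Th_{e+1}$.
\end{lemma}
\begin{proof}
Let $W_i\supseteq S[J]\setminus E$, where $|J|=L_{e+1}$ and $E\in\cE_{e+1}$. By (E2), some cell inside $[0^{e\beta}]$ is disjoint from $E$. By (G1), $S[J]$ meets that cell.
\end{proof}

We will need to remove a few points from $S$ while keeping it large. The sequence $S$ splits into $2^\Delta$ intervals of length $L_i$, and its entries are distinct. Since $\tau+1<2^\Delta$, we obtain:
\begin{equation}\label{eq:remove}
\text{if } |Y|\le\tau+1, \text{ then } S\setminus Y \text{ contains } L_i \text{ consecutive entries of } S.
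\end{equation}

\subparagraph*{The Construction.}
We list the requirements below so that each occurs infinitely often, and treat the $j$-th one at stage $j$. If a stage takes no action, it appends the next $S_i$. If it acts at a level $i$, it fills each undefined level $i'<i$ with $S_{i'}$. The letter $F$ ranges over machines with a polynomial clock.

\medskip\noindent
\emph{(a) For a search problem $R$.} Suppose that $R$ is not provably total in $\Th_j$. Choose an oracle in $\mathcal C_j$ and an input $x$ that has no solution relative to it. Let $\sigma_{j+1}$ consist of the first $i$ hidden sets of this oracle, where $i>|\sigma_j|$ and $\tau_i$ exceeds the running time of the verifier on $x$. By Lemma~\ref{lem:local}, $x$ has no solution relative to $A$.

\medskip\noindent
\emph{(b) For a search problem $R$, a number $e\ge1$ and a machine $F$.} We act if $e<j$ and $R$ is provably total in $\Th_e$. Running $F$ on $0^n$ and verifying all the solutions it receives takes time bounded by a fixed polynomial in $n$. Choose $i>|\sigma_j|$ such that this bound is less than $\tau_i$ for $n=\ell_i$.

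Let $A^-$ be the oracle that extends $\sigma_j$ by
\[
W_i^-=S_i\setminus[0^{e\beta_i}]
\]
at level $i$, and by $S_{i'}$ at all other levels $i'$. By (E1) the set $W_i^-$ is $e$-large. Hence $A^-\in\mathcal C_e$, and $R$ is total relative to $A^-$.

Run $F$ on $0^{\ell_i}$ with oracle $A^-$, giving it the least solution of each instance of $R$ that it asks about. Run the verifier of $R$ on each of these solutions. Let $Y$ consist of the points of $U_i$ queried in all these computations, together with the output of $F$. End $\sigma_{j+1}$ with
\[
W_i=W_i^-\cup(S_i\setminus Y),
\]
which is $j$-large by \eqref{eq:remove}.

The sets $W_i$ and $W_i^-$ agree on $Y$. By Lemma~\ref{lem:local}, all these computations are the same relative to $A$. So $F$ receives correct solutions. Its output lies in $W_i$ only if it lies in $W_i^-$, and is therefore not a solution of $\Find_e$ on $0^{\ell_i}$.

\medskip\noindent
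\emph{(c) For a machine $F$.} We act if $j\ge2$. Choose $i>|\sigma_j|$ such that $F$ runs on $0^{\ell_i}$ for fewer than $\tau_i$ steps. Run it with level $i$ empty. Let $Y$ be the set of points of $U_i$ that it queries, and let $w$ be its output. If $|w|\ne b'(\ell_i)$, end $\sigma_{j+1}$ with $W_i=S_i\setminus Y$. Otherwise end it with
\[
W_i=S_i\setminus(Y\cup[w]).
\]
By (L3), the set $[w]$ has at most one point in case (I). In case (II) it lies in a single cell, and so in a member of $\cE_j$. Thus $W_i$ is $j$-large by \eqref{eq:remove}.

By Lemma~\ref{lem:local}, $F$ outputs $w$ relative to $A$ as well. This string is not the prefix of length $b'(\ell_i)$ of any solution of $\Find_1$ on $0^{\ell_i}$.

\subparagraph*{The Resulting World.}
The outcome of the construction can be stated in terms of the theories.

\begin{proposition}\label{prop:chain}
The following hold relative to $A$.
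\begin{enumerate}
\item Every total problem is provably total in some $\Th_j$.
\item $\Find_e$ is total, and reduces to no problem that is provably total in $\Th_e$.
\item No polytime algorithm finds the first $b'(n)$ bits of a solution of $\Find_1$.
\item For every problem that is provably total in some $\Th_j$, a polytime algorithm finds the first $b(n)$ bits of a solution.
\end{enumerate}
\end{proposition}
\begin{proof}
Items 1, 2 and 3 follow from requirements (a), (b) and (c) respectively, together with Lemma~\ref{lem:findtotal}.

For item 4, let $R=(V,p)$ be provably total in $\Th_j$. On input $x$, form the task $z$ for $V$ and $x$ with index $j$, with $k=p(|x|)$, with $r$ given by the clock of $V$, and with $\gamma=\min(b(|x|),k)$. Then follow $\mathcal T_z$, reading its nodes from the guide and answering its queries from the hidden part of $A$. By Lemma~\ref{lem:welldef} this takes polynomial time.

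If no level is live for $z$, the output is correct by definition. Suppose that level $i$ is live. Apart from finitely many inputs, which we handle by a table, we have $i>|\sigma_{j+1}|$. Then $j<i$ and $\gamma\le b(\tau_i)=\beta_i$, so $z$ is regular.

Replacing $W_i$ by any $j$-large set gives an oracle in $\mathcal C_j$. Relative to that oracle $x$ has a solution, and the certificates of $z$ are unchanged. So every $j$-large set satisfies a certificate of $z$. The actual set $W_i$ is $(j+1)$-large, because $A\in\mathcal C_{j+1}$. By Lemma~\ref{lem:prefix}, the output is a prefix of a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items 1 and 4 of Proposition~\ref{prop:chain} give $\Qh_b$ relative to $A$. Item 3 refutes $\Qh_{b'}$. A complete problem would be provably total in some $\Th_e$ by item 1, and $\Find_e$ would reduce to it, contrary to item 2.
\end{proof}

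\section{On Pudl\'ak's Conjectures}\label{sec:pudlak}

Pudl\'ak~\cite{Pud17} collected a number of conjectures on the non-existence of complete problems and of optimal proof systems. He asked for proofs of the implications between them, or for oracles refuting those implications. Two of the conjectures say that there is no complete disjoint $\coNP$ pair, and that $\TFNP$ has no complete problem. Here a pair $(C_0,C_1)$ reduces to $(C_0',C_1')$ if some polytime function maps $C_0$ into $C_0'$ and $C_1$ into $C_1'$. The first conjecture implies the second by a relativizing proof~\cite{BKM09,Pud17}. Our oracles refute the converse in a strong form.

\begin{corollary}\label{cor:pudlak}
There is an oracle relative to which every disjoint $\coNP$ pair is $\PT$-separable and $\TFNP$ has no complete problem. Relative to it, complete disjoint $\coNP$ pairs exist, $\PT=\NP\cap\coNP$, and $\mathrm{SAT}$ has no p-optimal proof system.
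\end{corollary}
\begin{proof}
Take the oracle of Corollary~\ref{cor:main}(1), and let $C_0,C_1$ be disjoint $\coNP$ sets. Consider the problem whose solutions are a bit $a$ followed by a witness that $x\notin C_a$. It is total, and the first bit of any solution separates the pair. Hence every disjoint $\coNP$ pair reduces to $(\{0\},\{1\})$. Applying this to a set and its complement gives $\PT=\NP\cap\coNP$.

For the last claim we use the known fact that, relative to every oracle, a p-optimal proof system for $\mathrm{SAT}$ yields a complete problem for $\TFNP$~\cite{BKM09,Pud17}.
\end{proof}

An oracle with complete disjoint $\coNP$ pairs and no complete problem for $\TFNP$ was announced in a preprint of Dose~\cite{Dose19}. After further work~\cite{Kha22,EEG22,DEG24}, Egidy~\cite{Egi26} reports that one pair of conjectures in Pudl\'ak's program is still unsettled, and our understanding is that it is this pair. Whatever the status of the earlier announcement, Corollary~\ref{cor:pudlak} does not depend on it and is stronger. It makes all pairs \emph{separable}, which is what the question about $\Qh$ and $\Qh'$ requires.

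\section{Conclusion}\label{sec:conclusion}

Search does not reduce to decision for total problems by any relativizing argument, even if decision is allowed to supply $n^{o(1)}$ bits. Our oracles give a logical reason for this. The first bits of a problem that is provably total in one theory can be found with the help of the next theory, so iteration climbs the chain, and no theory in the chain is strong enough for all total problems. These are relativized results, and they do not decide whether $\Qh$ and $\Qh'$ are equivalent in the absence of an oracle.

\subparagraph*{Future Work}
Theorem~\ref{thm:main} leaves open the exact picture for budgets between $\log\log n$ and $\log n$. In case (II) the tree queries the heavy points of every possible empty region, and there are too many regions once $b$ reaches $\log\log n$. We do not know whether $\log\log n$ bits yield $\log n$ bits relative to every oracle.

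Our hard instances occur at very sparse lengths. It would be interesting to combine $\Qh'$ with a total problem that is hard on average at all lengths. It is also natural to ask for a separation of $\Qh'$ from $\Qh$ under which the polynomial hierarchy is infinite, as was achieved for $\Qh$ itself in~\cite{BFKRV}.

\appendix

\section{Proofs from Section~\ref{sec:trees}}\label{app:trees}

\subsection{Finding an Unspoiled Block}

We first isolate the estimate behind (G3). The blocks are independent, but each can be spoiled by the entries of the others. We handle this by exposing the sequence once from the left and once from the right.

\begin{lemma}\label{lem:block}
Let $s_1,\dots,s_K$ be independent and uniform in a set $U$ of size $N\ge256t^2K$. Cut an interval of $t^6M$ indices into $t^6$ consecutive blocks of length $M$. Let $Z$ map each $B\in U^M$ to a subset of $U$ of size at most $t$, and let $G\subseteq U^M$ have density at least $1/(2t)$. Call $v$ \emph{light} if $\Pr[v\in Z(B)]\le t^{-6}$ for uniform $B$.

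Then, except with probability $4\exp(-t^5/128)$, some block $B$ lies in $G$ and is such that no light point of $Z(B)$ occurs at an index outside that block.
\end{lemma}
\begin{proof}
Put $\theta=1/(64t)$. Let $\lambda(v)=\Pr[v\in Z(B)]$ if $v$ is light, and $\lambda(v)=0$ otherwise. Then $\sum_v\lambda(v)\le t$. We bound the probabilities of four events.

First, let $\Lambda=\sum_{k\le K}\lambda(s_k)$. Its expectation is at most $Kt/N\le\theta/4$. The variables $t^6\lambda(s_k)$ are independent and lie in $[0,1]$, where $e^y\le1+2y$. Hence $\mathbb E\exp(t^6\Lambda)\le\exp(t^6\theta/2)$, and
\[
\Pr[\Lambda>\theta]\le\exp(-t^6\theta/2)=\exp(-t^5/128).
\]

Second, call a block $B$ \emph{spoiled from the left} if the entries before it have total $\lambda$-weight at most $\theta$, and one of them is a light point of $Z(B)$. This event is determined by the entries up to the end of the block. Given the entries before the block, its probability is at most $\theta$, by the union bound. So any $g$ given blocks are all spoiled from the left with probability at most $\theta^g$. For $g=\lceil t^5/8\rceil$, the probability that at least $g$ blocks are spoiled from the left is at most
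\[
\binom{t^6}{g}\theta^g\le\Big(\frac{e\,t^6\theta}{g}\Big)^g\le\Big(\frac e8\Big)^g\le\exp(-t^5/8).
\]

Third, the same bound holds for blocks \emph{spoiled from the right}, defined symmetrically.

Fourth, the number of blocks in $G$ is binomial with mean at least $t^5/2$. By the Chernoff bound, it is at most $t^5/4$ with probability at most $\exp(-t^5/16)$.

If none of these events occurs, more than $t^5/4$ blocks lie in $G$ and fewer than $t^5/4$ are spoiled. Take an unspoiled block in $G$. Since $\Lambda\le\theta$, the weight condition holds on both of its sides. So no light point of $Z(B)$ occurs on either side.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:good}}

Fix the level $i$, and let the entries of $S$ be independent and uniform in $U_i$. A task for which this level is live has size $t$ with $\ell\le t<\tau$. We will use the inequalities
\[
N=K^3\le2^t,\qquad K\ge\tau^{40},\qquad \Delta\ge\max(20\kappa,\ \log\ell),\qquad i+2\le\Delta.
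\]
By (L1) there are at most $2^\ell\le2^t$ choices for $W_1,\dots,W_{i-1}$. So there are at most $4^t$ pairs consisting of such a choice and a task of size $t$. The trees and the functions $a(\cdot)$ and $Z(\cdot)$ attached to these pairs do not depend on $S$.

\subparagraph*{Property (G1).}
Two entries coincide with probability at most $K^2/N=1/K$. Some $2^\Delta$ consecutive entries miss some cell with probability at most
\[
K\,2^\kappa\exp(-2^{\Delta-\kappa})\le2^{\Delta^2}\exp(-2^{\Delta/2}).
\]

\subparagraph*{Property (G2).}
Fix a tree of a task of size $t$. A branch that aborts is determined by the positions of its $t$ positive answers among at most $2t^9$ queries. So there are at most $(2t^9)^t$ such branches.

On each of them the positive answers name $t$ distinct points. If some $W\subseteq S$ follows the branch, all these points occur in $S$, which has probability at most $(K/N)^t$. Thus the tree aborts on some $W\subseteq S$ with probability at most $(2t^9/K^2)^t\le8^{-t}$. In total, (G2) fails with probability at most
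\[
\sum_{t\ge\ell}4^t\,8^{-t}=2^{1-\ell}.
\]

\subparagraph*{Property (G3).}
Fix the lower levels, a task of size $t$, and $u,\pi,E,H,J$. We apply Lemma~\ref{lem:block} with $M=M_u$ and
\[
G=\{B : a(B)=a_E\text{ and }Z(B)\cap B=\emptyset\}.
\]
The condition $N\ge256t^2K$ holds because $N/K=K^2\ge\tau^{80}$. It remains to bound the density of $G$.

There are at most $2^\delta\le t$ labels, so $\Pr[a(B)=a_E]\ge1/t$. The set $Z(B)$ is disjoint from $B\setminus E$, and depends on $B$ only through $B\setminus E$. So if a given entry of $B$ lies in $Z(B)$, then that entry lies in $E$, and $Z(B)$ equals the set computed from the other entries alone. The entry is independent of that set, which has at most $t$ points. Summing over the entries gives
\[
\Pr[Z(B)\cap B\ne\emptyset]\le\frac{M_u\,t}{N}\le\frac{Kt}{N}\le\frac1{2t}.
\]
Hence $G$ has density at least $1/(2t)$.

The block provided by Lemma~\ref{lem:block} has label $a_E$. No point of $Z(B)$ occurs inside the block, and every point of $Z(B)$ that occurs outside it is heavy. This is what (G3) requires.

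We now count the choices, for a given $t$. There are at most $4^t$ for the lower levels and the task, $2^{t+1}$ for $\pi$ (which determines $u$), $t$ for $E$, $N^t\le2^{t^2}$ for $H$, and $K\le2^t$ for $J$. The product is at most $2^{2t^2}$ when $t\ge8$. So (G3) fails with probability at most
\[
\sum_{t\ge\ell}2^{2t^2}\cdot4\exp(-t^5/128).
\]

\medskip
All these bounds tend to $0$ as $\ell$ grows, uniformly in $i$ and in the budgets. We choose $\ell_*\ge8$ so that their sum is less than $1$ whenever $\ell\ge\ell_*$. Then some sequence $S$ has all three properties. \qed

\end{document}
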